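\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Early Cancer Recurrence via the Martingale Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviations theorem of Hanagal, Leder and Wang for early cancer recurrence. In their model, a declining population of drug-sensitive cells founds resistant clones, and recurrence occurs when the resistant cells exceed a given level. We assign to each clone its martingale limit, discounted by its founding time. Up to a negligible error, early recurrence is the event that the sum of these weights is large, and the tail of this sum can be found by an elementary computation. One argument covers all three regimes for the initial number of mutants. It also gives the corresponding theorem for the crossover time.
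\end{abstract}

\section{Introduction}

A tumor that shrinks under therapy may later regrow from cells that resist the drug. These cells can be present before treatment or arise by mutation during it. When the tumor is large, the time of regrowth is close to a deterministic prediction. This work concerns the small probability that recurrence comes a fixed amount of time ahead of that prediction.

Branching processes are a standard model for such questions; see Durrett \cite{Durrett}. Foo and Leder \cite{FL13} described how a subcritical population escapes extinction through mutation, and in \cite{FL12} they considered rare events in the timing of the escape. Foo, Leder and Zhu \cite{FLZ} allowed the mutants to have random fitness. Hanagal, Leder and Wang \cite{HLW} found the exponential decay rates of the probabilities of early recurrence and early crossover, in three regimes for the initial number of mutants. Leder and Wang \cite{LW} used the recurrence result to study the clonal diversity of tumors that recur early.

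The proof for the recurrence time in \cite{HLW} passes through seven propositions and six lemmas. It works with the finite-time moment generating function of the mutant population, evaluated at arguments that depend on the tumor size. The upper bound splits the time interval and applies a maximal inequality on each piece. The lower bound verifies the hypotheses of the G\"artner--Ellis theorem. Both need a uniform estimate on the fluctuations of the sensitive cells, which rests on a theorem about total progeny.

In this work we replace the path of the mutant population by a single random variable $W$, its martingale limit. At recurrence, the number of mutant cells is much larger than the large deviation rate. Their later growth therefore obeys the law of large numbers, even on the scale of the rare event, and early recurrence amounts to $W$ being large. Since $W$ is a weighted sum of exponential variables, its moment generating function is easy to compute. The sensitive cells enter only through the derivative at zero of one fixed moment generating function. The resulting proof of Theorem \ref{thm:rec} uses no finite-time generating function, no splitting of time, no maximal inequality and no general large deviations theorem, and it does not distinguish the three regimes. One further estimate gives the crossover theorem in all three regimes.

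Both theorems are due to \cite{HLW}; our contribution is the proof. Its ingredients have the following precedents. Reading a hitting time from the martingale limit is a familiar way to obtain limit laws; see Durrett \cite{Durrett} and Bansaye, Erny and M\'el\'eard \cite{BEM}. Athreya \cite{Athreya} decomposed the martingale limit over the individuals alive at a fixed time to show that it is approached with supergeometrically small error probability. Proposition \ref{prop:compare} uses that decomposition at a fixed time and at a hitting time. Conditioning on the sensitive cells and applying Campbell's formula is also a step in \cite{HLW}. The passage from moment generating functions to tails in Proposition \ref{prop:tail} is Cram\'er's tilting argument, in the setting of Plachky and Steinebach \cite{PS}, and we give it in full.

Section \ref{sec:model} sets out the model and the classical facts that we use. Section \ref{sec:results} states the theorems and derives them from auxiliary propositions, which are proved in Section \ref{sec:app}.

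\section{Model and Previous Results}\label{sec:model}

We use the model of \cite{HLW}. The sensitive population $Z_0^n$ is a birth-death process started from $n$ cells. Each cell divides at rate $r_0$ and dies at rate $d_0$, and $r=d_0-r_0>0$. A mutant clone is a copy of the birth-death process $Z$ started from one cell, with rates $r_1$ and $d_1$, where $\lambda_1=r_1-d_1>0$. There are $X(n)$ clones founded at time $0$. Given $Z_0^n$, further clones are founded at the points of a Poisson process with intensity $\mu n^{-\alpha}Z_0^n(t)$, where $\mu>0$ and $\alpha\in(0,1)$. The copies of $Z$ are independent of each other, of $Z_0^n$ and of the founding times.

Let $M(t)$ be the total number of mutant cells, which is $Z_1^n(t)+Z_2^n(t)$ in the notation of \cite{HLW}. Here and below we often suppress the dependence on $n$. Since $\EE Z_0^n(t)=ne^{-rt}$ and $\EE Z(t)=e^{\lambda_1t}$,
\begin{equation}\label{eq:mean}
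z(t):=\EE M(t)=e^{\lambda_1t}\left[X(n)+\frac{\mu n^{1-\alpha}}{\lambda_1+r}\left(1-e^{-(\lambda_1+r)t}\right)\right].
\end{equation}
For $a>0$, the recurrence time and the crossover time are
\[
\gamma_n(a)=\inf\{t\ge0:M(t)>an\},\qquad \tau_n=\inf\{t\ge0:M(t)>Z_0^n(t)\}.
\]
Their deterministic predictions $\zeta_n(a)$ and $\xi_n$ are defined by
\[
z(\zeta_n(a))=an,\qquad z(\xi_n)=ne^{-r\xi_n}.
\]
We will always have $X(n)=o(n)$, so these equations have unique positive solutions for large $n$.

Put $p=\lambda_1/r_1$. We use three classical facts.

\medskip
\noindent\emph{The martingale limit} (\cite[Chapter III]{AN}, \cite[Theorem 1]{Durrett}). Almost surely $pe^{-\lambda_1t}Z(t)\to V$, where $V$ is zero with probability $1-p$ and is otherwise exponential with mean one. Thus $\EE V=p$, and for $\theta\in[0,1)$ and $s\ge0$,
\begin{equation}\label{eq:g}
g_\theta(s):=\EE\exp\left(\theta e^{-\lambda_1s}V\right)-1=\frac{p\theta}{e^{\lambda_1s}-\theta}.
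\end{equation}

\noindent\emph{Chernoff's bound.} Let $S_k$ be the sum of $k$ independent copies of $V$. Since $V$ has an exponential moment, for each $\delta>0$ there is $\kappa>0$ such that
\begin{equation}\label{eq:chernoff}
\PP\left(|S_k/k-p|\ge\delta\right)\le2e^{-\kappa k}\qquad\text{for all }k\ge1.
\end{equation}

\noindent\emph{Campbell's formula} \cite{Kingman}. Suppose that the points $s_j$ of a Poisson process on $[0,T]$ with integrable intensity $\rho$ carry independent copies $V_j$ of $V$. Then for measurable $f\ge0$,
\begin{equation}\label{eq:campbell}
\EE\exp\Big(\sum_jf(s_j,V_j)\Big)=\exp\left(\int_0^T\left(\EE e^{f(s,V)}-1\right)\rho(s)\,ds\right).
\end{equation}

\section{Results}\label{sec:results}

Our main goal is the following result, which is Theorem 2 of \cite{HLW}. Recall that $p=\lambda_1/r_1$.

\begin{theorem}\label{thm:rec}
Let $\alpha\in(0,1)$, $a>0$ and $y>0$, and write $P_n=\PP(\gamma_n(a)\le\zeta_n(a)-y)$.

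\medskip
\noindent(1) If $X(n)=o(n^{1-\alpha})$, then
\[
\lim_{n\to\infty}\frac{\log P_n}{n^{1-\alpha}}=-\sup_{\theta\in(0,1)}\left[\frac{p\mu\theta e^{\lambda_1y}}{\lambda_1+r}-p\mu\theta\int_0^\infty\frac{e^{-rs}}{e^{\lambda_1s}-\theta}\,ds\right].
\]
(2) If $X(n)\sim n^{1-\alpha}$, then
\begin{align*}
\lim_{n\to\infty}\frac{\log P_n}{n^{1-\alpha}}=-\sup_{\theta\in(0,1)}\bigg[&\frac{p\theta(\mu+\lambda_1+r)e^{\lambda_1y}}{\lambda_1+r}-\log\left(1+\frac{p\theta}{1-\theta}\right)\\
&\quad-p\mu\theta\int_0^\infty\frac{e^{-rs}}{e^{\lambda_1s}-\theta}\,ds\bigg].
\end{align*}
(3) If $X(n)\sim n^{1-\beta}$ with $0<\beta<\alpha$, then
\[
\lim_{n\to\infty}\frac{\log P_n}{n^{1-\beta}}=-\sup_{\theta\in(0,1)}\left[p\theta e^{\lambda_1y}-\log\left(1+\frac{p\theta}{1-\theta}\right)\right].
\]
\end{theorem}

To treat the three cases together, let $(N,b,c)$ be $(n^{1-\alpha},0,\mu)$, $(n^{1-\alpha},1,\mu)$ and $(n^{1-\beta},1,0)$, respectively. We use only that $b+c>0$ and that, as $n\to\infty$,
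\begin{equation}\label{eq:scaling}
N\to\infty,\qquad\frac Nn\to0,\qquad\frac{X(n)}N\to b,\qquad\frac{\mu n^{1-\alpha}}N\to c.
\end{equation}
For $\theta\in[0,1)$ and $x>0$ define
\[
\Lambda(\theta)=b\log\left(1+g_\theta(0)\right)+c\int_0^\infty e^{-rs}g_\theta(s)\,ds,\qquad I(x)=\sup_{\theta\in(0,1)}\left[\theta x-\Lambda(\theta)\right].
\]
Expanding \eqref{eq:g} in powers of $\theta$ shows that the integral equals $p\sum_{j\ge1}\theta^j/(r+j\lambda_1)$. Hence $\Lambda$ is nonnegative and smooth on $[0,1)$, and
\begin{equation}\label{eq:Lambda}
m:=\Lambda'(0)=p\left(b+\frac c{\lambda_1+r}\right)>0,\qquad\lim_{\theta\uparrow1}\Lambda(\theta)=\infty.
\end{equation}
The function $I$ is finite because $I(x)\le x$. It is continuous because it is a supremum of affine functions with slopes in $(0,1)$. In each of its three cases, Theorem \ref{thm:rec} says that
\begin{equation}\label{eq:goal}
\frac1N\log P_n\to-I\left(me^{\lambda_1y}\right).
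\end{equation}

We now define the variable on which the proof is based. Fix $T>0$. Only finitely many clones are founded in $[0,T]$. Let $s_j$ be their founding times, with $s_j=0$ for the $X(n)$ initial clones, and let $V_j$ be their martingale limits. If $M_T(t)$ is the number of cells in these clones at time $t$, then almost surely
\begin{equation}\label{eq:W}
W:=\lim_{t\to\infty}pe^{-\lambda_1t}M_T(t)=\sum_je^{-\lambda_1s_j}V_j.
\end{equation}
We need three facts about $W$, which are proved in Section \ref{sec:app1}. The first compares the mutant population with $W$.

\begin{proposition}\label{prop:compare}
For all $T>0$, $w>0$ and integers $k\ge1$,
\begin{align}
\PP\Big(\max_{t\le T}M(t)\ge k\Big)&\le\PP(W\ge w)+\PP\left(S_k<we^{\lambda_1T}\right),\label{eq:up}\\
\PP\left(M(T)\ge k\right)&\ge\PP(W\ge w)-\PP\left(S_k\ge we^{\lambda_1T}\right).\label{eq:low}
\end{align}
\end{proposition}

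The other two give the moment generating function of $W$ and, as a consequence, its tail.

\begin{proposition}\label{prop:mgf}
If $T=T_n\to\infty$, then $N^{-1}\log\EE e^{\theta W}\to\Lambda(\theta)$ for every $\theta\in(0,1)$.
\end{proposition}

\begin{proposition}\label{prop:tail}
If $T=T_n\to\infty$, then $N^{-1}\log\PP(W\ge xN)\to-I(x)$ for every $x>m$.
\end{proposition}

Together they give matching upper and lower bounds for passing a general level $K$ by time $T$.

\begin{proposition}\label{prop:level}
Suppose that $T=T_n\to\infty$ and that $K=K_n$ satisfies $pKe^{-\lambda_1T}/N\to x\in(m,\infty)$. Then
\[
\lim_{n\to\infty}\frac1N\log\PP\Big(\max_{t\le T}M(t)>K\Big)=\lim_{n\to\infty}\frac1N\log\PP\left(M(T)>K\right)=-I(x).
\]
\end{proposition}

\begin{proof}
Let $k=\lfloor K\rfloor+1$, so that $M(t)>K$ is the same as $M(t)\ge k$. The hypotheses give $k/N\to\infty$ and $Ne^{\lambda_1T}/k\to p/x$.

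Fix $x_-$ and $x_+$ with $m<x_-<x<x_+$. Apply \eqref{eq:up} with $w=x_-N$ and \eqref{eq:low} with $w=x_+N$. The ratio $we^{\lambda_1T}/k$ tends to $px_-/x<p$ in the first case and to $px_+/x>p$ in the second. By \eqref{eq:chernoff}, there is $\kappa>0$ such that for large $n$,
\begin{align*}
\PP(W\ge x_+N)-2e^{-\kappa k}&\le\PP\left(M(T)>K\right)\\
&\le\PP\Big(\max_{t\le T}M(t)>K\Big)\le\PP(W\ge x_-N)+2e^{-\kappa k}.
\end{align*}
Proposition \ref{prop:tail} gives $\PP(W\ge x_\pm N)=e^{-N(I(x_\pm)+o(1))}$. Since $k/N\to\infty$, the term $2e^{-\kappa k}$ is negligible on both sides. Now let $x_\pm\to x$ and use the continuity of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
By \eqref{eq:mean} and \eqref{eq:scaling}, there is a constant $C$ such that
\begin{equation}\label{eq:z}
z(t)\le CNe^{\lambda_1t}\ \text{ for all }t\ge0,\qquad\frac{p\,z(t_n)e^{-\lambda_1t_n}}N\to m\ \text{ whenever }t_n\to\infty.
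\end{equation}
Take $T=\zeta_n(a)-y$ and $K=an=z(\zeta_n(a))$. Since $N=o(n)$, the first part of \eqref{eq:z} forces $\zeta_n(a)\to\infty$. The second part then gives $pKe^{-\lambda_1T}/N\to me^{\lambda_1y}>m$. As $P_n=\PP(\max_{t\le T}M(t)>K)$, Proposition \ref{prop:level} yields \eqref{eq:goal}.
\end{proof}

The proof also shows why $a$ is absent from the rate function. Whatever the level, reaching it $y$ time units early requires $W$ to exceed its mean by the factor $e^{\lambda_1y}$.

\subsection{Results for Crossover Time}

The next result is Theorem 4 of \cite{HLW}, where the proof is written out for case (1).

\begin{theorem}\label{thm:cross}
In each of the three cases of Theorem \ref{thm:rec}, and for every $y>0$,
\[
\lim_{n\to\infty}\frac1N\log\PP(\tau_n\le\xi_n-y)=-I\left(me^{(\lambda_1+r)y}\right).
\]
That is, the formulas of Theorem \ref{thm:rec} hold with $e^{(\lambda_1+r)y}$ in place of $e^{\lambda_1y}$.
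\end{theorem}

The only additional input is that the sensitive population stays close to its mean. This is proved in Section \ref{sec:app2}.

\begin{proposition}\label{prop:sens}
For each $\delta>0$ there is $\kappa>0$ such that, for all $n\ge1$ and $T>0$,
\[
\PP\left(\sup_{t\le T}\left|\frac{Z_0^n(t)}{ne^{-rt}}-1\right|>\delta\right)\le2\exp\left(-\kappa ne^{-rT}\right).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Take $T=\xi_n-y$ and $K=ne^{-rT}=e^{ry}z(\xi_n)$. By \eqref{eq:z} we have $ne^{-r\xi_n}\le CNe^{\lambda_1\xi_n}$, so $\xi_n\to\infty$, and therefore
\[
pKe^{-\lambda_1T}/N\to x:=me^{(\lambda_1+r)y}.
\]
In particular $K/N\to\infty$. Choose $\delta>0$ with $(1-\delta)x>m$. Outside the event in Proposition \ref{prop:sens}, we have $Z_0^n(T)\le(1+\delta)K$ and $Z_0^n(t)\ge(1-\delta)K$ for all $t\le T$. Hence
\begin{align*}
\PP\left(M(T)>(1+\delta)K\right)-2e^{-\kappa K}&\le\PP(\tau_n\le T)\\
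&\le\PP\Big(\max_{t\le T}M(t)>(1-\delta)K\Big)+2e^{-\kappa K}.
\end{align*}
By Proposition \ref{prop:level}, the two outer probabilities are $e^{-N(I((1\pm\delta)x)+o(1))}$, so the term $2e^{-\kappa K}$ is negligible. Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Propositions for Proof of Theorem \ref{thm:rec}}\label{sec:app1}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $\sigma=\inf\{t\ge0:M(t)\ge k\}$. On the event $\{\sigma\le T\}$, choose $k$ of the mutant cells alive at time $\sigma$. Their descendants are all counted by $M_T$. By the strong Markov and branching properties, given the history up to $\sigma$, their families are independent copies of $Z$. These families therefore contribute $e^{-\lambda_1\sigma}S$ to the limit \eqref{eq:W}, where $S$ is conditionally distributed as $S_k$. Thus $W\ge e^{-\lambda_1T}S$ on $\{\sigma\le T\}$, and
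\[
\PP(\sigma\le T,\ W<w)\le\PP\left(S_k<we^{\lambda_1T}\right).
\]
This gives \eqref{eq:up}.

After time $T$, the process $M_T$ counts exactly the families of the $M(T)$ mutant cells alive at $T$. So given $M(T)=j$, the variable $W$ is distributed as $e^{-\lambda_1T}S_j$, with $S_0=0$. Since $S_j$ is stochastically increasing in $j$,
\[
\PP(M(T)<k,\ W\ge w)\le\PP\left(S_k\ge we^{\lambda_1T}\right).
\]
This gives \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mgf}]
Put $\epsilon=\mu n^{-\alpha}$. Let $Z_0$ be the sensitive process started from one cell, and set
\[
Y_t=\int_0^tg_\theta(s)Z_0(s)\,ds,\qquad0\le t\le\infty.
\]
Condition on $Z_0^n$ and apply \eqref{eq:g} and \eqref{eq:campbell} to the sum \eqref{eq:W}. Since $Z_0^n$ is a sum of $n$ independent copies of $Z_0$, we obtain the exact formula
\begin{equation}\label{eq:exact}
\begin{aligned}
\EE e^{\theta W}&=\left(1+g_\theta(0)\right)^{X(n)}\,\EE\exp\left(\epsilon\int_0^Tg_\theta(s)Z_0^n(s)\,ds\right)\\
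&=\left(1+g_\theta(0)\right)^{X(n)}\left(\EE e^{\epsilon Y_T}\right)^n.
\end{aligned}
\end{equation}

The variable $Y_\infty$ does not depend on $n$. It is at most $H\int_0^\infty g_\theta(s)\,ds$, where $H=\max_tZ_0(t)$ and the integral is finite. The jump chain of $Z_0$ is a simple random walk absorbed at $0$, so the gambler's ruin formula gives $\PP(H>j)\le(r_0/d_0)^j$ for $j\ge1$. Thus the moment generating function of $Y_\infty$ is finite near zero, and its logarithm has derivative $\EE Y_\infty$ at zero. By Jensen's inequality and $Y_T\le Y_\infty$,
\[
\EE Y_T\le\frac1\epsilon\log\EE e^{\epsilon Y_T}\le\frac1\epsilon\log\EE e^{\epsilon Y_\infty}.
\]
As $T\to\infty$ and $\epsilon\to0$, both ends tend to $\EE Y_\infty=\int_0^\infty e^{-rs}g_\theta(s)\,ds$. The result follows by taking logarithms in \eqref{eq:exact}, since $X(n)/N\to b$ and $n\epsilon/N\to c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
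Markov's inequality gives $\PP(W\ge xN)\le e^{-\theta xN}\EE e^{\theta W}$. The upper bound follows from Proposition \ref{prop:mgf} by optimizing over $\theta\in(0,1)$.

For the lower bound, fix $x'>x$. By \eqref{eq:Lambda}, the continuous function $\Lambda'$ starts at $m<x$ and is unbounded above on $[0,1)$. So there is $\theta\in(0,1)$ with $x<\Lambda'(\theta)<x'$. For small $\eta>0$ we then have $\theta\pm\eta\in(0,1)$ and
\begin{equation}\label{eq:gap}
\Lambda(\theta-\eta)+\eta x<\Lambda(\theta),\qquad\Lambda(\theta+\eta)-\eta x'<\Lambda(\theta).
\end{equation}
According as $W$ lies inside, below or above the interval $[xN,x'N]$, the first, second or third term on the right below is at least $e^{\theta W}$. Therefore
\[
e^{\theta W}\le e^{\theta x'N}\mathbf 1_{\{W\ge xN\}}+e^{(\theta-\eta)W+\eta xN}+e^{(\theta+\eta)W-\eta x'N}.
\]
By Proposition \ref{prop:mgf} and \eqref{eq:gap}, the expectations of the last two terms are $o(\EE e^{\theta W})$. Hence $\PP(W\ge xN)\ge\frac12e^{-\theta x'N}\EE e^{\theta W}$ for large $n$, and
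\[
\liminf_{n\to\infty}\frac1N\log\PP(W\ge xN)\ge\Lambda(\theta)-\theta x'\ge-I(x').
\]
Letting $x'\downarrow x$ completes the proof.
\end{proof}

\subsection{Proposition for Proof of Theorem \ref{thm:cross}}\label{sec:app2}

\begin{proof}[Proof of Proposition \ref{prop:sens}]
The generating function of a birth-death process \cite[p.~109]{AN} can be written as
\[
\EE(1+u)^{Z_0(T)}=1+\frac{ue^{-rT}}{1-ur_0(1-e^{-rT})/r},\qquad|u|<1,\quad r_0|u|<r.
\]
Put $K=ne^{-rT}$ and $u=e^\eta-1$. Using $\log(1+v)\le v$, we find constants $C,\eta_0>0$, depending only on $r_0$ and $d_0$, such that
\[
\log\EE e^{\eta Z_0^n(T)}\le K\left(\eta+C\eta^2\right)\qquad\text{for }|\eta|\le\eta_0.
\]
The process $U(t)=e^{r(t-T)}Z_0^n(t)-K$ is a martingale, and the last display gives $\EE e^{\pm\eta U(T)}\le e^{CK\eta^2}$. The event in the proposition is $\{\sup_{t\le T}|U(t)|>\delta K\}$. For $0<\eta\le\eta_0$, Doob's inequality applied to the submartingales $e^{\pm\eta U(t)}$ bounds its probability by $2e^{-K(\eta\delta-C\eta^2)}$. Take $\eta=\min\{\eta_0,\delta/(2C)\}$ and $\kappa=\eta\delta/2$.
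\end{proof}

\end{document}
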